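\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Zf}{\mathsf{Z}}
\newcommand{\Gf}{\mathsf{G}}
\newcommand{\Zm}{\mathsf{Z}^{\mathrm{m}}_\lambda}
\newcommand{\rhom}{\rho^{\mathrm{m}}_\lambda}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{A short proof of the lower-tail limit in the weak noise theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the Kardar--Parisi--Zhang equation with weak noise is conditioned on a very negative value at one point, its most probable shape is determined by a variational problem.
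For the delta initial condition, Lin and Tsai proved that the rescaled shape converges locally uniformly to the explicit limit predicted in physics.
We give a short, self-contained proof of their theorem.
The upper bound comes from one application of Duhamel's formula and needs no regularity estimate on the shape.
The proof also yields a rate of convergence that is uniform in space.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a constrained minimization problem for the heat equation with a potential.
Each $\rho\in L^2([0,2]\times\R)$ determines a solution $\Zf[\rho]=\Zf[\rho](t,x)$, in the Duhamel sense, of
\begin{align}
	\label{e.he}
	\partial_t\Zf=\tfrac12\partial_{xx}\Zf+\rho\,\Zf,
	\qquad
	\Zf(0,\cdot)=\delta(\cdot).
\end{align}
We ask for the smallest potential that pushes the solution at $(2,0)$ down to a prescribed level:
\begin{align}
	\label{e.var}
	\inf\big\{\tfrac12\norm{\rho}_2^2 \,:\, \Zf[\rho](2,0)=e^{-\lambda}\big\}.
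\end{align}
For large $\lambda$ there is exactly one minimizer \cite[Corollary~2.5(b)]{Tsa22}.

The problem comes from the stochastic heat equation, in which $\rho$ is replaced by a small multiple of spacetime white noise.
The Freidlin--Wentzell large deviation principle of \cite{LT21} assigns the cost $\frac12\norm{\rho}_2^2$ to a deviation $\rho$ of the noise.
Taking logarithms turns the stochastic heat equation into the Kardar--Parisi--Zhang (KPZ) equation.
The function $\log\Zf[\rho]$ at the minimizer is therefore called the \textbf{most probable shape} of the KPZ equation, given the height $-\lambda$ at $(2,0)$.
The analysis of such problems is known as the weak noise theory.
The behavior of the shape in both tails was predicted in \cite{KK09,MKV16,KMS16}.
The prediction was proven for the upper tail in \cite{GLLT23}, and for the lower tail $\lambda\to\infty$ by Lin and Tsai \cite{LT22}.

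Our purpose is to give a simpler proof of the lower-tail limit.
We use the scaling of \cite{LT22}, namely
\begin{align}
	\label{e.scaling}
	\Zf_\lambda[\rho](t,x):=\Zf\big[\lambda\rho(\cdot,\lambda^{-1/2}\cdot)\big](t,\lambda^{1/2}x).
\end{align}
It turns \eqref{e.var} into the problem of minimizing $\norm{\rho}_2$ subject to $\Zf_\lambda[\rho](2,0)=e^{-\lambda}$.
Write $\rhom$ for a minimizer of the scaled problem, and put $\Zm:=\Zf_\lambda[\rhom]$ and $h_\lambda:=\frac1\lambda\log\Zm$.
The limit shape $h_*$ is defined in \eqref{e.hlim} below, in terms of an explicit potential $\rho_*\le 0$ supported on a lens-shaped region.

\begin{thm}
\label{t.main}
There is a universal constant $c<\infty$ such that, for all $\lambda\geq2$ and all $(t,x)\in(0,2]\times\R$,
\begin{align}
	\label{e.main}
	\Big|h_\lambda(t,x)-h_*(t,x)+\frac{\log(2\pi t)}{2\lambda}\Big|\le c\,\lambda^{-1/6}.
\end{align}
In particular, $h_\lambda\to h_*$ uniformly on $(\delta,2]\times[-\delta^{-1},\delta^{-1}]$ as $\lambda\to\infty$, for every $\delta>0$.
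\end{thm}

The last sentence is \cite[Theorem~1.1]{LT22}.
The rate in \eqref{e.main} is a by-product of our proof, and we do not claim that it is sharp.

The difficulty lies in the upper bound on $h_\lambda$.
As pointed out in \cite{LT22}, it does not follow from $\rhom\le0$ and the $L^2$ convergence $\rhom\to\rho_*$, because a thin channel cut through $\rho_*$ is small in $L^2$ and yet raises the solution.
Lin and Tsai observed that the constraint at $(2,0)$, together with a lower bound on the propagator, controls spatial \emph{integrals} of $\Zm$ inside the lens.
To reach a uniform bound from there, they prove a H\"older estimate in space and a one-sided continuity estimate in time.
They then treat the outside of the lens separately, through a hitting-time decomposition and sample-path large deviations.

Our observation is that the integrals already suffice.
Duhamel's formula around $\rho_*$, together with $\rhom\le0$, gives
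\begin{align}
	\label{e.duhamel}
	\Zm(t,x)\le\Zf_\lambda[\rho_*](t,x)
	+\lambda\int_0^t\!\!\int_\R\Zm(s,y)\,|\rho_*(s,y)|\,\Gf_\lambda[\rho_*](s,y;t,x)\,\d y\,\d s,
\end{align}
where $\Gf_\lambda[\rho_*]$ is the propagator for $\rho_*$.
Wherever the point $(t,x)$ is, the unknown $\Zm$ enters the right side only through an integral over the lens.
This one inequality replaces both continuity estimates and the separate treatment of the outside.

The remaining steps adapt earlier ideas.
Our lower bound streamlines the argument of \cite[Section~3]{LT22}, which applies Jensen's inequality to a randomly perturbed path.
The $L^2$ convergence, which \cite{LT22} draws from \cite[Section~4]{LT21}, is reproven here along the lines of the latter.
The classification of geodesics in \cite{LT21} is not needed.
Beyond elementary facts on Brownian motion, the only result that we quote in the proof is the Bou\'e--Dupuis formula \cite{BD98}, which takes the place of Varadhan's lemma.

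We end by mentioning two other approaches.
Lions and Souganidis \cite{LS24} treat the Euler--Lagrange system as a planning problem for mean field games.
They replace the delta initial condition by a parabolic initial height that sharpens as the viscosity vanishes, and use a priori PDE estimates to prove locally uniform convergence of the height, as well as convergence of its gradient.
We do not use the Euler--Lagrange system and do not address gradients.
In another direction, this system is integrable, which leads to exact formulas for $\Zm$ \cite{KLD21,Tsa22}.

\subsection*{Outline}
Section~\ref{s.tools} sets up the notation and two elementary lemmas.
Section~\ref{s.L2} proves that $\rhom\to\rho_*$ in $L^2$.
The lower and upper halves of Theorem~\ref{t.main} occupy Sections~\ref{s.lwbd} and \ref{s.upbd}.
Appendix~\ref{s.a.FK} recalls why the Feynman--Kac formula holds for $L^2$ potentials.

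\section{Notation and tools}
\label{s.tools}

Throughout, $\lambda\geq2$, and $c$ is a universal constant that may change from line to line.
We write $z=(s,y;t,x)$ for a pair of spacetime points with $0\le s<t\le2$.
The set $H^1(z)$ consists of the $H^1$ paths $\gamma:[s,t]\to\R$ with $\gamma(s)=y$ and $\gamma(t)=x$, and $L_z$ is the linear one.
Put $\tau(u):=\min\{u,2-u\}$.

\subsection{The Feynman--Kac formula}
Given $z$, let $w$ be a standard Brownian motion on $[s,t]$ with $w(s)=0$, and form the bridge
\begin{align*}
	B:=\lambda^{-1/2}\,\Pi w,
	\qquad\text{where }(\Pi f)(u):=f(u)-\tfrac{u-s}{t-s}f(t).
\end{align*}
Its variance is $\frac{(u-s)(t-u)}{\lambda(t-s)}\le\tau(u)/\lambda$, so $\E|B(u)|\le\lambda^{-1/2}\sqrt{\tau(u)}$ for every $z$.
Define the free energy and the propagator by
\begin{align}
	\label{e.g}
	g_\lambda[\rho](z)&:=\frac1\lambda\log\E\Big[\exp\Big(\lambda\int_s^t\rho(u,L_z+B)\,\d u\Big)\Big]-\frac{(x-y)^2}{2(t-s)},
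\\
	\label{e.G}
	\Gf_\lambda[\rho](z)&:=\sqrt{\tfrac{\lambda}{2\pi(t-s)}}\;e^{\lambda g_\lambda[\rho](z)}.
\end{align}
Here and below, paths inside a time integral are evaluated at the integration variable.
The Feynman--Kac formula (Appendix~\ref{s.a.FK}) and the Markov property of the bridge give
\begin{align}
	\label{e.FK}
	\Zf_\lambda[\rho](t,x)&=(2\pi t)^{-1/2}\,e^{\lambda g_\lambda[\rho](0,0;t,x)},
\\
	\label{e.markov}
	\Zf_\lambda[\rho](t,x)&=\int_\R\Zf_\lambda[\rho](s,y)\,\Gf_\lambda[\rho](s,y;t,x)\,\d y,
	\qquad 0<s<t.
\end{align}
(The version of \eqref{e.FK} displayed in \cite{LT22} has an extra factor $\lambda^{1/2}$, which is negligible on the scale of Theorem~\ref{t.main}. We follow the definition \eqref{e.scaling}.)

If $X$ is a random path such that $X(u)$ has a density bounded by $K(u)$, the Cauchy--Schwarz inequality shows that
\begin{align}
	\label{e.cs}
	\E\int_s^t|\rho(u,X)|\,\d u\le\norm{\rho}_2\Big(\int_s^tK(u)\,\d u\Big)^{1/2}.
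\end{align}
In particular, $\E\int_s^t|\rho(u,\gamma+B)|\,\d u$ is finite, with a bound that does not depend on the path $\gamma$.

\subsection{The limits $\rho_*$ and $h_*$}
Let $\ell:[0,2]\to[0,\infty)$ be the function whose graph is the cycloid
\begin{align}
	\label{e.cycloid}
	u=\tfrac1\pi(\phi-\sin\phi),\qquad\ell(u)=\tfrac1\pi(1-\cos\phi),\qquad\phi\in[0,2\pi].
\end{align}
Then $\d u=\ell\,\d\phi$ and $\dot\ell=\cot(\phi/2)$, whence $\dot\ell^2=\frac{2}{\pi\ell}-1$.
So $r:=1/\ell$ is symmetric about $u=1$, has $r(1)=\frac\pi2$, and satisfies $r>\frac\pi2$ and $\dot r=(2/\pi)^{1/2}r^2(r-\frac\pi2)^{1/2}$ on $(1,2)$.
These properties are the definition of $r$ and $\ell$ in \cite{LT22}.
We also read off from \eqref{e.cycloid} that
\begin{align}
	\label{e.ell}
	\ddot\ell=-\frac1{\pi\ell^2},\qquad
	\int_0^2\frac{\d u}{\ell}=2\pi,\qquad
	\int_0^2\dot\ell^2\,\d u=2,\qquad
	\frac1{\ell(u)}\le c\,\tau(u)^{-2/3}.
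\end{align}

The limiting potential, supported on the lens $\{|x|\le\ell(u)\}$, is
\begin{align}
	\label{e.rholim}
	\rho_*(u,x):=-\frac1{2\pi\ell(u)}\Big(1-\frac{x^2}{\ell(u)^2}\Big)_+.
\end{align}
Integration gives $\norm{\rho_*(u,\cdot)}_1=\frac2{3\pi}$, $\int_0^2\norm{\rho_*(u,\cdot)}_\infty\,\d u=1$, and $\norm{\rho_*}_2^2=\frac8{15\pi}$.
The function $\rho_*(u,\cdot)$ is Lipschitz with constant $1/(\pi\ell(u)^2)\le c\,\tau(u)^{-4/3}$, and $\tau^{-4/3+1/2}$ is integrable.
Consequently, for any random path $X$ on $[s,t]$ and any $\sigma>0$,
\begin{align}
	\label{e.shake}
	\E|X(u)|\le\sigma\sqrt{\tau(u)}\ \text{ for all }u
	\quad\Longrightarrow\quad
	\E\int_s^t\sup_{v\in\R}\big|\rho_*(u,v+X)-\rho_*(u,v)\big|\,\d u\le c\,\sigma.
\end{align}

Define the action of a path $\gamma\in H^1(z)$, the optimal action, and the limit shape by
\begin{align}
	\label{e.hlim}
	S(\gamma):=\int_s^t\Big(\rho_*(u,\gamma)-\frac12\dot\gamma^2\Big)\d u,
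	\qquad
	g_*(z):=\sup_{\gamma\in H^1(z)}S(\gamma),
	\qquad
	h_*(t,x):=g_*(0,0;t,x).
\end{align}
All of these are finite.
The function $h_*$ is the one in \cite{LT22}, where it is also written as the action of an optimal path.
We need only the following part of \cite[Proposition~4.3]{LT21}, for which we give a direct proof.

\begin{lem}
\label{l.lens}
For every $a\in[-1,1]$, the path $a\ell$ on $[0,2]$ satisfies $S(a\ell)=-1=h_*(2,0)$.
\end{lem}

\begin{proof}
By \eqref{e.ell}, $S(a\ell)=-(1-a^2)-a^2=-1$.
Now take any $\gamma\in H^1(0,0;2,0)$ and put $q:=\dot\ell/\ell$, so that $\dot q=-q^2-1/(\pi\ell^3)$.
Dropping the positive part in \eqref{e.rholim} and completing the square, we get
\begin{align*}
	\rho_*(u,\gamma)-\frac12\dot\gamma^2
	\le-\frac1{2\pi\ell}+\frac{\gamma^2}{2\pi\ell^3}-\frac12\dot\gamma^2
	=-\frac1{2\pi\ell}-\frac12(\dot\gamma-q\gamma)^2-\frac12\frac{\d}{\d u}(q\gamma^2).
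\end{align*}
The concavity of $\ell$ gives $|q|\le1/\tau$, and the Cauchy--Schwarz inequality gives $\gamma^2=o(\tau)$ at both ends of $[0,2]$.
Hence $q\gamma^2$ tends to $0$ at both ends, and integrating yields $S(\gamma)\le-1$.
\end{proof}

\subsection{Bounds on the free energy}
The Bou\'e--Dupuis formula \cite{BD98} states that, for every bounded Borel function $F$ on $C[s,t]$,
\begin{align}
	\label{e.BD}
	\log\E\big[e^{F(w)}\big]=\sup_V\,\E\Big[F(w+V)-\frac12\int_s^t\dot V^2\,\d u\Big].
\end{align}
The supremum is over processes $V(u)=\int_s^u\dot V$ such that $\dot V$ is progressively measurable for the augmented filtration of $w$ and $\E\int_s^t\dot V^2\,\d u<\infty$.

\begin{lem}
\label{l.free}
There is a universal constant $c_0$ such that the following holds for all $z$.
\begin{enumerate}
\item[(a)] If $\rho\in L^2$, and $\gamma$ is a random element of $H^1(z)$ that is independent of $B$ and has $\E\int_s^t\dot\gamma^2\,\d u<\infty$, then
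\begin{align*}
	g_\lambda[\rho](z)\geq\E\int_s^t\Big(\rho(u,\gamma+B)-\frac12\dot\gamma^2\Big)\d u.
\end{align*}
\item[(b)] We have $g_\lambda[\rho_*](z)\le g_*(z)+c_0\lambda^{-1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts use that, for $\gamma\in H^1(z)$ and $k:=\gamma-L_z$,
\begin{align}
	\label{e.energy}
	\int_s^t\dot\gamma^2\,\d u=\int_s^t\dot k^2\,\d u+\frac{(x-y)^2}{t-s}.
\end{align}

(a) By averaging, it is enough to consider a deterministic $\gamma$.
Shift $w$ by $\lambda^{1/2}k$.
By the Cameron--Martin theorem, the expectation in \eqref{e.g} equals
\begin{align*}
	\E\Big[\exp\Big(\lambda\int_s^t\rho(u,\gamma+B)\,\d u-\lambda^{1/2}\int_s^t\dot k\,\d w-\frac\lambda2\int_s^t\dot k^2\,\d u\Big)\Big].
\end{align*}
The stochastic integral has mean zero, so Jensen's inequality and \eqref{e.energy} give the claim.

(b) Apply \eqref{e.BD} to $F(f):=\lambda\int_s^t\rho_*(u,L_z+\lambda^{-1/2}\Pi f)\,\d u$, which is continuous and bounded by $\lambda$.
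Given $V$, put $\gamma:=L_z+\lambda^{-1/2}\Pi V\in H^1(z)$.
The map $\Pi$ subtracts from $\dot V$ its time average, so $\int_s^t\dot k^2\le\frac1\lambda\int_s^t\dot V^2$.
Together with \eqref{e.energy}, this gives
\begin{align*}
	g_\lambda[\rho_*](z)
	\le\sup_V\,\E\Big[S(\gamma)+\int_s^t\big(\rho_*(u,\gamma+B)-\rho_*(u,\gamma)\big)\,\d u\Big].
\end{align*}
Now use $S(\gamma)\le g_*(z)$, and \eqref{e.shake} with $X=B$.
\end{proof}

\section{Convergence of the minimizer}
\label{s.L2}

\begin{prop}
\label{p.L2}
We have $\rhom\le0$ almost everywhere, and $\norm{\rhom-\rho_*}_2\le c\,\lambda^{-1/4}$.
\end{prop}

\begin{proof}
We first note that
\begin{align}
	\label{e.competitor}
	\rho\le0\ \text{ and }\ \Zf_\lambda[\rho](2,0)\le e^{-\lambda}
	\quad\Longrightarrow\quad
	\norm{\rhom}_2\le\norm{\rho}_2.
\end{align}
Indeed, $\theta\mapsto\Zf_\lambda[\theta\rho](2,0)$ is continuous on $[0,1]$ by dominated convergence, and its value at $\theta=0$ is $(4\pi)^{-1/2}>e^{-\lambda}$.
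So $\theta\rho$ meets the constraint exactly for some $\theta\in(0,1]$.
Since $\Zf_\lambda[\rho]$ is increasing in $\rho$, we may apply \eqref{e.competitor} to $\rho=\min\{\rhom,0\}$.
This forces $\rhom\le0$.

Next we bound $\norm{\rhom}_2$ from above by using a dilation of $\rho_*$.
Let $\mu:=(\sqrt\lambda+c_0)^2$ and $\rho(u,x):=\frac\mu\lambda\,\rho_*(u,\sqrt{\lambda/\mu}\,x)$.
By \eqref{e.scaling}, \eqref{e.FK}, and Lemmas~\ref{l.lens} and \ref{l.free}(b),
\begin{align*}
	\Zf_\lambda[\rho](2,0)=\Zf_\mu[\rho_*](2,0)\le e^{-\mu+c_0\sqrt\mu}=e^{-\sqrt{\lambda\mu}}\le e^{-\lambda}.
\end{align*}
Hence \eqref{e.competitor} gives
\begin{align}
	\label{e.norm}
	\norm{\rhom}_2^2\le(\mu/\lambda)^{5/2}\norm{\rho_*}_2^2\le\norm{\rho_*}_2^2+c\,\lambda^{-1/2}.
\end{align}

We now show that the constraint aligns $\rhom$ with $\rho_*$.
Take $z=(0,0;2,0)$, and let $a$ be independent of $B$ with density $\frac34(1-a^2)_+$, so that $\E[a^2]=\frac15$.
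The density of $a\ell(u)$ is $-\frac{3\pi}2\rho_*(u,\cdot)$.
That of $a\ell(u)+B(u)$ is therefore $-\frac{3\pi}2\bar\rho(u,\cdot)$, where $\bar\rho(u,x):=\E[\rho_*(u,x-B(u))]$.
The constraint, \eqref{e.FK}, and Lemma~\ref{l.free}(a) with $\gamma=a\ell$ give
\begin{align*}
	-1+\frac{\log(4\pi)}{2\lambda}=g_\lambda[\rhom](0,0;2,0)\geq-\frac{3\pi}2\ip{\rhom,\bar\rho}-\frac15.
\end{align*}
Thus $\ip{\rhom,\bar\rho}\geq\frac8{15\pi}-\frac c\lambda=\norm{\rho_*}_2^2-\frac c\lambda$.
Combining this with \eqref{e.norm} and $\norm{\bar\rho}_2\le\norm{\rho_*}_2$, we obtain
\begin{align*}
	\norm{\rhom-\bar\rho}_2^2=\norm{\rhom}_2^2-2\ip{\rhom,\bar\rho}+\norm{\bar\rho}_2^2\le c\,\lambda^{-1/2}.
\end{align*}
Finally, $\norm{(\bar\rho-\rho_*)(u,\cdot)}_1\le\frac4{3\pi}$, so \eqref{e.shake} with $X=-B$ yields
\begin{align*}
	\norm{\bar\rho-\rho_*}_2^2\le\frac4{3\pi}\int_0^2\norm{(\bar\rho-\rho_*)(u,\cdot)}_\infty\,\d u\le c\,\lambda^{-1/2}.
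\end{align*}
The triangle inequality finishes the proof.
\end{proof}

\section{Lower bound}
\label{s.lwbd}

\begin{prop}
\label{p.lwbd}
For all $z$, we have $g_\lambda[\rhom](z)\geq g_*(z)-c\,\lambda^{-1/6}$.
\end{prop}

In view of \eqref{e.FK}, the case $z=(0,0;t,x)$ is the lower half of \eqref{e.main}.
The case $z=(s,y;2,0)$ will be used for the upper half.

\begin{proof}
Fix $\gamma\in H^1(z)$.
We spread this path out at random, so that an $L^2$ bound on the potential can be used.
Put $\sigma:=\lambda^{-1/6}$, let $b$ be uniform on $[-\sigma,\sigma]$ and independent of $B$, and let $\eta(u):=\min\{u-s,t-u\}^{2/3}$.
Since $[s,t]\subset[0,2]$,
\begin{align*}
	\int_s^t\dot\eta^2\,\d u\le\frac83,\qquad\int_s^t\frac{\d u}\eta\le6,\qquad\eta\le\sqrt\tau.
\end{align*}
Apply Lemma~\ref{l.free}(a) to $\gamma+b\eta$, and write $X:=b\eta+B$.
The cross term in the kinetic energy vanishes because $\E[b]=0$, so
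\begin{align*}
	g_\lambda[\rhom](z)-S(\gamma)
	\geq{}&\E\int_s^t(\rhom-\rho_*)(u,\gamma+X)\,\d u
\\
	&+\E\int_s^t\big(\rho_*(u,\gamma+X)-\rho_*(u,\gamma)\big)\,\d u
	-\frac12\E[b^2]\int_s^t\dot\eta^2\,\d u.
\end{align*}
The density of $\gamma(u)+X(u)$ is at most $1/(2\sigma\eta(u))$.
By \eqref{e.cs} and Proposition~\ref{p.L2}, the first term on the right is at least $-c\,\sigma^{-1/2}\lambda^{-1/4}=-c\,\sigma$.
The second is at least $-c\,\sigma$ by \eqref{e.shake}, since $\E|X(u)|\le2\sigma\sqrt{\tau(u)}$.
The third is at least $-c\,\sigma^2$.
None of these bounds depends on $\gamma$, so we may take the supremum over $\gamma$.
\end{proof}

\section{Upper bound}
\label{s.upbd}

The next proposition is the upper half of \eqref{e.main}, and so completes the proof of Theorem~\ref{t.main}.

\begin{prop}
\label{p.upbd}
For all $(t,x)\in(0,2]\times\R$, we have $\Zm(t,x)\le(2\pi t)^{-1/2}\exp(\lambda h_*(t,x)+c\,\lambda^{5/6})$.
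\end{prop}

\begin{proof}
We begin by proving \eqref{e.duhamel}.
Let $W:=L_z+B$ with $z=(0,0;t,x)$.
By the fundamental theorem of calculus and $\rho_*\le0$,
\begin{align*}
	1=e^{\lambda\int_0^t\rho_*(u,W)\d u}+\lambda\int_0^t|\rho_*(s,W(s))|\,e^{\lambda\int_s^t\rho_*(u,W)\d u}\,\d s.
\end{align*}
Multiply both sides by $e^{\lambda\int_0^t\rhom(u,W)\d u}$.
Since $\rhom\le0$, this factor is at most $1$ and at most $e^{\lambda\int_0^s\rhom(u,W)\d u}$, so
\begin{align*}
	e^{\lambda\int_0^t\rhom(u,W)\d u}
	\le e^{\lambda\int_0^t\rho_*(u,W)\d u}
	+\lambda\int_0^te^{\lambda\int_0^s\rhom(u,W)\d u}\,|\rho_*(s,W(s))|\,e^{\lambda\int_s^t\rho_*(u,W)\d u}\,\d s.
\end{align*}
Take expectations, condition on $W(s)=y$ in the last term, and multiply by $(2\pi t)^{-1/2}e^{-\lambda x^2/(2t)}$.
The result is \eqref{e.duhamel}.

Next we compare the propagator in \eqref{e.duhamel} with the propagator of $\rhom$ to the point $(2,0)$.
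Only points with $0<s<t$ and $|y|\le\ell(s)$ contribute to \eqref{e.duhamel}.
Such a point lies on one of the paths $a\ell$ of Lemma~\ref{l.lens}, and cutting that path at time $s$ shows that
\begin{align*}
	h_*(s,y)+g_*(s,y;2,0)\geq-1.
\end{align*}
On the other hand, concatenating paths shows that
\begin{align*}
	h_*(s,y)+g_*(s,y;t,x)\le h_*(t,x).
\end{align*}
Subtracting, we find $g_*(s,y;t,x)\le h_*(t,x)+1+g_*(s,y;2,0)$.
Use Lemma~\ref{l.free}(b) on the left and Proposition~\ref{p.lwbd} on the right.
By \eqref{e.G}, the outcome is
\begin{align}
	\label{e.compare}
	\Gf_\lambda[\rho_*](s,y;t,x)\le\sqrt{\frac{2-s}{t-s}}\;e^{\lambda h_*(t,x)+c\lambda^{5/6}}\;e^{\lambda}\,\Gf_\lambda[\rhom](s,y;2,0),
	\qquad|y|\le\ell(s).
\end{align}

Insert \eqref{e.compare} and $|\rho_*(s,y)|\le c\,s^{-2/3}(2-s)^{-2/3}$ into \eqref{e.duhamel}, and extend the $y$ integral from the lens to $\R$.
By \eqref{e.markov}, this integral is exactly the constrained quantity:
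\begin{align*}
	e^\lambda\int_\R\Zm(s,y)\,\Gf_\lambda[\rhom](s,y;2,0)\,\d y=e^\lambda\,\Zm(2,0)=1.
\end{align*}
Since $2-s\geq t-s$, the remaining integral over $s$ satisfies
\begin{align*}
	\int_0^ts^{-2/3}(2-s)^{-1/6}(t-s)^{-1/2}\,\d s\le\int_0^ts^{-2/3}(t-s)^{-2/3}\,\d s\le c\,t^{-1/3}\le c\,t^{-1/2}.
\end{align*}
The first term on the right side of \eqref{e.duhamel} is bounded by \eqref{e.FK} and Lemma~\ref{l.free}(b).
Altogether,
\begin{align*}
	\Zm(t,x)\le(2\pi t)^{-1/2}\,e^{\lambda h_*(t,x)}\big(e^{c_0\lambda^{1/2}}+c\,\lambda\,e^{c\lambda^{5/6}}\big),
\end{align*}
and the proposition follows after enlarging $c$.
\end{proof}

\appendix

\section{The Feynman--Kac formula}
\label{s.a.FK}

We recall the standard argument for \eqref{e.FK}; see also \cite[Appendix~A.3]{LT22}.
By \eqref{e.scaling} and Brownian scaling, it suffices to treat the unscaled equation \eqref{e.he}.
Let $W$ be a standard Brownian bridge from $(0,0)$ to $(t,x)$.
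For $\vec u=(u_1,\dots,u_n)$ in the simplex $\Delta_n:=\{0=u_0<u_1<\dots<u_n<u_{n+1}=t\}$, let $f_{\vec u}$ be the joint density of $W(u_1),\dots,W(u_n)$.
The solution of \eqref{e.he} is the series obtained by iterating Duhamel's formula.
Its $n$th term is $(2\pi t)^{-1/2}e^{-x^2/(2t)}$ times
\begin{align*}
	\int_{\Delta_n}\int_{\R^n}f_{\vec u}(\vec v)\prod_{i=1}^n\rho(u_i,v_i)\,\d\vec v\,\d\vec u
	=\frac1{n!}\,\E\Big[\Big(\int_0^t\rho(u,W)\,\d u\Big)^n\Big].
\end{align*}
We have $\norm{f_{\vec u}}_2^2\le\norm{f_{\vec u}}_\infty=(2\pi)^{-n/2}t^{1/2}\prod_{i=0}^n(u_{i+1}-u_i)^{-1/2}$.
The integral of this bound over $\Delta_n$ is $(t/2)^{n/2}\sqrt\pi/\Gamma(\frac{n+1}2)\le2$.
By the Cauchy--Schwarz inequality, the last display is at most $(2/n!)^{1/2}\norm{\rho}_2^n$, even with $|\rho|$ in place of $\rho$.
We may therefore sum over $n$ inside the expectation, which gives \eqref{e.FK}.

\end{document}
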